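\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[square,authoryear]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\pb}[2]{\{#1,#2\}_{+}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Dmu}{\mathcal{D}^s_{\mu}}
\newcommand{\grad}{\operatorname{grad}}

\begin{document}

\title{A Direct Proof that the Flow of an Ideal Fluid\\
Preserves the Lie-Poisson Bracket}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Vasylkevych and Marsden proved, by a nonsmooth reduction procedure, that
the flow of the incompressible Euler equations on a compact $n$-manifold
with boundary consists of Poisson maps. This paper gives a short proof
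that needs no reduction. We solve one linear ordinary differential
equation with bounded coefficients and differentiate two scalar products
along its solutions. Both derivatives vanish because vorticity is skew.
The first identity computes the gradient of an observable composed with
the flow, and the second says that the bracket is preserved. The argument
applies to all initial data of class $H^s$, $s>n/2+1$, whereas the
original one establishes the bracket identity for data of class $H^{s+2}$.
\end{abstract}

\tableofcontents

\section{Introduction}

A finite dimensional Hamiltonian flow preserves the Poisson bracket, and
the proof is a short computation with the derivative of the flow. For a
partial differential equation this computation may have no meaning. The
vector field loses derivatives, and the time $T$ map may be merely
continuous. Moreover, the bracket is defined only for functions that have
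a gradient in a weak metric, so one must first show that the flow
preserves this property.

The Euler equations of an ideal fluid present all of these difficulties.
Their formal Hamiltonian structure goes back to \cite{Arnold1966}; see
also \cite{MaWe1983}. Their well-posedness in the Sobolev class $H^s$,
$s>n/2+1$, is due to \cite{EbMa1970}. Writing $F_T$ for the time $T$ map
on velocity fields, \cite{VaMa2005} proved that
\begin{equation}\label{e:main}
 \pb{f\circ F_T}{h\circ F_T}=\pb{f}{h}\circ F_T
\end{equation}
at data of class $H^{s+2}$, for functions $f,h$ on $H^s$ with $H^s$
gradients. They build a Poisson bracket on the tangent bundle of a weak
Riemannian manifold, apply this construction to the group of volume
preserving diffeomorphisms, and descend along a projection that is not
smooth. \cite{GBRa2005,GBRa2007} extended the method to the averaged Euler
equations and to reduction by stages. The rigorous treatments of
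\eqref{e:main} known to us all follow this route.

{\it Our purpose is to deduce \eqref{e:main} directly from the equations
of motion.} From the theory of the Euler equations we take only existence,
uniqueness and continuous dependence. The proof involves no connection,
curvature, symplectic form or bracket on the diffeomorphism group. It does
not use the Jacobi identity or the differentiability of solutions with
respect to their data.

The ingredients have antecedents. The relation between the adjoint
linearized equation and the Poisson operator is used in the stability
theory of steady flows; see \cite{HiFu2008}. Pulling back by the particle
flow and using conservation of vorticity to obtain a linear equation with
bounded coefficients is the way \cite{EbMiPr2006} and \cite{MiPr2010}
treat Jacobi fields; see also \cite{Benn2016}. For $v'=v$, our equation
\eqref{e:ode} is the homogeneous form of their once integrated Jacobi
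equation. Writing an exact linear equation for the difference of two
solutions is Hadamard's device for proving differentiable dependence (see
\cite{Hartman1964}, Chapter V), and testing it against a backward adjoint
solution is Holmgren's duality method. The contribution here is to combine
these ideas into a proof of \eqref{e:main}.
\medskip

The paper is arranged as follows. In \S\ref{s:background} we state the
classical facts that we use and define the bracket. The idea of the proof
is explained in \S\ref{s:motivation}. In \S\ref{s:transport} we prove
three lemmas on transport by the fluid, and in \S\ref{s:flow} we derive
the two identities and the theorem. Some comments are collected in
\S\ref{s:conclusions}.

\section{Background on the Euler Equations}\label{s:background}

Let $M$ be a compact Riemannian $n$-manifold with volume form $\mu$ and
smooth, possibly empty, boundary. We write $a\cdot b$ for the metric,
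$\nabla$ for its connection, $a^\flat$ for the one-form dual to $a$, and
$\ip{a}{b}=\int_M a\cdot b\,\mu$. Throughout,
\[
 s>n/2+1,\qquad 0\le r\le s-1 .
\]

\paragraph{Function Spaces.}
Let $\X^0$ be the space of $L^2$ vector fields orthogonal to $\grad\phi$
for all $\phi\in H^1(M)$, and let $\X^q=\X^0\cap H^q$. For $q\ge1$ this is
the space of divergence free $H^q$ fields tangent to $\partial M$. By the
Hodge decomposition (see \cite{EbMa1970}), the orthogonal projection $P$
onto $\X^0$ is bounded on $H^q$ for every $q\ge0$, and its kernel consists
of the gradients. In particular, smooth fields are dense in $\X^q$. For
$a\in\X^0$ and $C^1$ fields $y,z$ we have
\begin{equation}\label{e:parts}
 \ip{\nabla_a y}{z}+\ip{y}{\nabla_a z}=\ip{a}{\grad(y\cdot z)}=0 .
\end{equation}

We use the following standard facts about Sobolev spaces; see
\cite{Ebin1970}, \cite{EbMa1970} and \cite{BoBr1974}. There are continuous
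inclusions $H^{s-1}\subset C^0$ and $H^s\subset C^1$. The volume
preserving $H^s$ diffeomorphisms of $M$ form a topological group $\Dmu$.
Multiplication $H^{s-1}\times H^r\to H^r$ and composition
$H^r\times\Dmu\to H^r$ are continuous.

It follows that the push-forward and pull-back of vector fields,
\[
 \eta_*A=(T\eta\circ A)\circ\eta^{-1},\qquad \eta^*a=(\eta^{-1})_*a ,
\]
are continuous maps $\Dmu\times\X^r\to\X^r$. They take values in $\X^r$
because $\ip{\eta_*A}{\grad\phi}=\ip{A}{\grad(\phi\circ\eta)}=0$.

\paragraph{The Flow.}
With the pressure eliminated, the Euler equations are
$\dot u=-P\nabla_uu$. The particle flow $\eta_t$ of a solution is defined
by $\dot\eta_t=u_t\circ\eta_t$ and $\eta_0=\mathrm{id}$.

\begin{proposition}[\cite{EbMa1970}]\label{p:wp}
Each $v\in\X^s$ is the initial value of a unique maximal solution $u_t$
that is continuous in $\X^s$ and $C^1$ in $\X^{s-1}$. The set of pairs
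$(t,v)$ for which $u_t$ is defined is open, and
$(t,v)\mapsto(u_t,\eta_t)$ is continuous from this set to
$\X^s\times\Dmu$.
\end{proposition}

Fix $T\in\mathbb R$ and let $I$ be the closed interval between $0$ and
$T$. Let $\mathcal O^s\subset\X^s$ be the open set of data whose solutions
exist on $I$, and define $F_T:\mathcal O^s\to\X^s$ by $F_T(v)=u_T$.

\paragraph{The Vorticity Operator and the Bracket.}
For $v\in\X^s$ define an operator $J(v)$ on $\X^0$ by
\begin{equation}\label{e:J}
 \ip{J(v)a}{b}=\int_M dv^\flat(a,b)\,\mu
 =\ip{\nabla_av}{b}-\ip{\nabla_bv}{a},\qquad a,b\in\X^0 .
\end{equation}
This operator is skew. It contracts $a$ with the vorticity
$dv^\flat\in H^{s-1}$ and then applies $P$, so $(v,a)\mapsto J(v)a$ is a
bounded bilinear map $\X^s\times\X^r\to\X^r$. Since
$\ip{\nabla_bu}{u}=0$ by \eqref{e:parts}, the Euler equations take the
form
\begin{equation}\label{e:euler}
 \dot u+J(u)u=0 .
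\end{equation}

Let $f$ be a differentiable function on an open set
$\mathcal V\subset\X^s$. A \emph{gradient} of $f$ at $v$ is an element
$\delta f(v)\in\X^0$ with $Df(v)w=\ip{\delta f(v)}{w}$ for all $w\in\X^s$.
It is unique, by density. For functions with gradients, the Lie-Poisson
bracket is
\[
 \pb{f}{h}(v)=\ip{J(v)\,\delta f(v)}{\delta h(v)} .
\]
By the last expression in \eqref{e:J}, this is the bracket of
\cite{VaMa2005}. We denote by $\mathcal F^s_r(\mathcal V)$ the space of
$C^1$ functions on $\mathcal V$ that have a continuous gradient
$\delta f:\mathcal V\to\X^r$.

\section{Motivation: The Adjoint Equation}\label{s:motivation}

This section is formal, and the proofs do not depend on it. The
linearization of \eqref{e:euler} is $\dot w+J(w)u+J(u)w=0$, and its
adjoint is
\[
 \dot a+[u,a]=-J(u)a .
\]
If $a_T=\delta f(u_T)$, then $a_0$ should be the gradient of $f\circ F_T$.
Thus \eqref{e:main} says that $\int_M du^\flat(a,b)\,\mu$ is constant for
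any two adjoint solutions $a,b$. The left side of the adjoint equation is
transport by the fluid. It does not change this integral, because
$du^\flat$ and $\mu$ are transported too. The right side contributes
$-\ip{J^2a}{b}-\ip{Ja}{Jb}$, which is zero because $J=J(u)$ is skew.

Two obstacles separate this from a proof. The first is that $[u,a]$ loses
a derivative. Pulling $a$ back by the particle flow removes this term. The
second is that $F_T$ need not be differentiable on $\X^s$. We therefore
replace the linearized equation by the exact equation for the difference
of two solutions $u$ and $u'$. The only effect on the adjoint equation is
that $J(u)$ becomes $J(u')$.

\section{Transport along Particle Paths}\label{s:transport}

From now on $v,v'\in\mathcal O^s$, the corresponding solutions are $u,u'$,
and $\eta$ is the particle flow of $u$. We often omit the subscript $t$.
The first two lemmas are forms of the classical theorems of Kelvin and
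Helmholtz. We prove them at the regularity that we need.

\begin{lemma}\label{l:transport}
Let $w\in C(I,\X^s)\cap C^1(I,\X^{s-1})$, $A\in C^1(I,\X^0)$ and
$a=\eta_*A$. Then
\[
 \frac{d}{dt}\ip{w}{a}=\ip{\dot w+J(w)u}{a}+\ip{w}{\eta_*\dot A}.
\]
\end{lemma}

\begin{proof}
The fields $u$ and $w$ are $C^1$ on $I\times M$. For $\xi\in TM$, the
vector $\xi_t=T\eta_t(\xi)$ satisfies the variational equation
$D\xi_t/dt=\nabla_{\xi_t}u$, so
\[
 \frac{d}{dt}(\eta^*w^\flat)(\xi)=\frac{d}{dt}(w\cdot\xi_t)
 =(\dot w+\nabla_uw)\cdot\xi_t+w\cdot\nabla_{\xi_t}u .
\]
The right side is continuous in $(t,\xi)$, so $\eta^*w^\flat$ is a $C^1$
curve of continuous one-forms. Since $\eta$ preserves $\mu$, we have
$\ip{w}{a}=\int_M(\eta^*w^\flat)(A)\,\mu$, and the product rule gives
\[
 \frac{d}{dt}\ip{w}{a}
 =\ip{\dot w}{a}+\ip{\nabla_uw}{a}+\ip{w}{\nabla_au}+\ip{w}{\eta_*\dot A}.
\]
By \eqref{e:parts}, the two middle terms add up to
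$\ip{\nabla_uw}{a}-\ip{\nabla_aw}{u}=\ip{J(w)u}{a}$.
\end{proof}

\begin{lemma}\label{l:vorticity}
For $A,B\in\X^0$ and $t\in I$,
\[
 \ip{J(u_t)\,\eta_{t*}A}{\eta_{t*}B}=\ip{J(v)A}{B}.
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{l:transport} with $w=u$ and $A$ constant. By
\eqref{e:euler}, $\ip{u_t}{\eta_{t*}A}=\ip{v}{A}$ for all $A\in\X^0$. Thus
$\eta_t^*u_t^\flat-v^\flat$ annihilates $\X^0$ and is exact. Take its
exterior derivative in the sense of distributions in the interior of $M$.
This operation commutes with the pull-back of a $C^1$ form by a $C^1$ map,
as one sees by mollifying the map in a chart. Hence
$\eta_t^*du_t^\flat=dv^\flat$. Evaluate both sides on $(A,B)$ and
integrate, using $\eta_t^*\mu=\mu$.
\end{proof}

\paragraph{The Adjoint Equation in Material Variables.}
Given $c\in\X^r$, consider the linear problem
\begin{equation}\label{e:ode}
 \dot A_t=-K_tA_t,\qquad A_T=\eta_T^*c,
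 \qquad\text{where}\quad K_t=\eta_t^*\,J(u'_t)\,\eta_{t*}.
\end{equation}
Note that the particle flow is that of $u$, while the vorticity is that
of $u'$.

\begin{lemma}\label{l:ode}
Problem \eqref{e:ode} has a unique solution $A\in C^1(I,\X^r)$. Its
initial value
\[
 \Lambda(v,v')c:=A_0\in\X^r
\]
is a continuous function of
$(v,v',c)\in\mathcal O^s\times\mathcal O^s\times\X^r$.
\end{lemma}

\begin{proof}
By \S\ref{s:background}, $K_tA\in\X^r$ is linear in $A\in\X^r$ and jointly
continuous in $(t,v,v',A)$. Continuity at $A=0$ and compactness of $I$
give a bound $\|K_t\|\le C$ for $t\in I$, locally uniformly in $(v,v')$.
The terms of the Picard series,
\[
 A^{(0)}_t=\eta_T^*c,\qquad
 A^{(j+1)}_t=\int_t^TK_\tau A^{(j)}_\tau\,d\tau ,
\]
are continuous in $(t,v,v',c)$ and satisfy
$\|A^{(j)}_t\|_{H^r}\le\|\eta_T^*c\|_{H^r}\,(C|T-t|)^j/j!$. Their sum is
therefore continuous in $(t,v,v',c)$ and solves \eqref{e:ode}. Iterating
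the integral equation for the difference of two solutions gives uniqueness
in the same way.
\end{proof}

In terms of $a=\eta_*A$, we have
\begin{equation}\label{e:a}
 \eta_*\dot A=-J(u')a,\qquad a_T=c,\qquad a_0=\Lambda(v,v')c .
\end{equation}

\section{The Poisson Property of the Euler Flow}\label{s:flow}

\paragraph{Two Conserved Scalar Products.}
The theorem rests on the following identities.

\begin{proposition}\label{p:key}
For all $v,v'\in\mathcal O^s$ and $c,e\in\X^r$,
\begin{align}
 \ip{F_T(v')-F_T(v)}{c}&=\ip{v'-v}{\Lambda(v,v')c},\label{e:duality}\\
 \ip{J(F_T(v))\,c}{e}&=\ip{J(v)\Lambda(v,v)c}{\Lambda(v,v)e}.
 \label{e:invariance}
\end{align}
\end{proposition}

\begin{proof}
Let $A$ solve \eqref{e:ode}, and put $a=\eta_*A$ and $w=u'-u$. Subtracting
the equations \eqref{e:euler} for $u'$ and $u$ gives
$\dot w+J(w)u=-J(u')w$. By Lemma \ref{l:transport} and \eqref{e:a},
\[
 \frac{d}{dt}\ip{w}{a}=-\ip{J(u')w}{a}-\ip{w}{J(u')a}=0 .
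\]
Equating the values of $\ip{w}{a}$ at $t=T$ and $t=0$ gives
\eqref{e:duality}.

Now take $v'=v$. Let $B$ solve \eqref{e:ode} with $e$ in place of $c$, and
put $b=\eta_*B$. By Lemma \ref{l:vorticity} and \eqref{e:a},
\begin{align*}
 \frac{d}{dt}\ip{J(u)a}{b}=\frac{d}{dt}\ip{J(v)A}{B}
 &=\ip{J(v)\dot A}{B}+\ip{J(v)A}{\dot B}\\
 &=\ip{J(u)\,\eta_*\dot A}{b}+\ip{J(u)a}{\eta_*\dot B}\\
 &=-\ip{J(u)J(u)a}{b}-\ip{J(u)a}{J(u)b}=0 .
\end{align*}
Equating the values of $\ip{J(u)a}{b}$ at $t=T$ and $t=0$ gives
\eqref{e:invariance}.
\end{proof}

\paragraph{The Main Theorem.}
We can now show that $F_T$ preserves both the class of functions and the
bracket.

\begin{theorem}\label{t:main}
Let $s>n/2+1$ and $0\le r\le s-1$. Let $\mathcal V\subset\X^s$ be open and
let $f,h\in\mathcal F^s_r(\mathcal V)$. Then $f\circ F_T$ and $h\circ F_T$
belong to $\mathcal F^s_r(F_T^{-1}(\mathcal V))$, and
\[
 \pb{f\circ F_T}{h\circ F_T}=\pb{f}{h}\circ F_T
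\]
at every point of $F_T^{-1}(\mathcal V)$.
\end{theorem}

\begin{proof}
Fix $v$ in the open set $F_T^{-1}(\mathcal V)$. For $v'$ near $v$, the
segment from $F_T(v)$ to $F_T(v')$ lies in $\mathcal V$, and we set
\[
 c(v')=\int_0^1\delta f\big((1-\theta)F_T(v)+\theta F_T(v')\big)\,d\theta
 \in\X^r .
\]
By the fundamental theorem of calculus and \eqref{e:duality},
\[
 f(F_T(v'))-f(F_T(v))=\ip{F_T(v')-F_T(v)}{c(v')}
 =\ip{v'-v}{\Lambda(v,v')c(v')}.
\]
As $v'\to v$ in $\X^s$, we have $c(v')\to\delta f(F_T(v))$ in $\X^r$. By
Lemma \ref{l:ode}, $\Lambda(v,v')c(v')$ then converges in $\X^r$ to
$\Lambda(v,v)\,\delta f(F_T(v))$. Hence $f\circ F_T$ is Fr\'echet
differentiable at $v$, with gradient
\begin{equation}\label{e:gradient}
 \delta(f\circ F_T)(v)=\Lambda(v,v)\,\delta f(F_T(v)).
\end{equation}
This is a continuous function of $v$ with values in $\X^r$, again by Lemma
\ref{l:ode}, so $f\circ F_T\in\mathcal F^s_r(F_T^{-1}(\mathcal V))$. The
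same holds for $h$. By \eqref{e:gradient}, the bracket identity is
\eqref{e:invariance} with $c=\delta f(F_T(v))$ and $e=\delta h(F_T(v))$.
\end{proof}

The theorem of \cite{VaMa2005} concerns the class
\[
 \mathcal K^{k,s}=\{f\in C^{k+1}(\X^s,\mathbb R)\mid
 \delta f\in C^k(\X^s,\X^s)\}.
\]
They show that $f\circ F_T$ is $C^1$ on data of class $H^{s+1}$, with
gradient in $\X^s$, and that \eqref{e:main} holds on data of class
$H^{s+2}$. Both conclusions are contained in the following.

\begin{corollary}
Let $s>n/2+1$, $k\ge0$ and $f,h\in\mathcal K^{k,s}$. Then $f\circ F_T$ and
$h\circ F_T$ are $C^1$ on $\mathcal O^s$ and satisfy \eqref{e:main} there.
Their restrictions to $\mathcal O^{s+1}$ are $C^1$ and have continuous
gradients with values in $\X^s$.
\end{corollary}

\begin{proof}
The functions $f,h$ lie in $\mathcal F^s_{s-1}(\X^s)$, and their
restrictions lie in $\mathcal F^{s+1}_s(\X^{s+1})$. Apply Theorem
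\ref{t:main} with the pairs of indices $(s,s-1)$ and $(s+1,s)$.
\end{proof}

This completes the proof. The two remarks below are supplements to it.

\paragraph{Remark (gradients that are not continuous).}
\cite{GBRa2007} state the result for $C^k$ functions on $\X^s$, $k\ge1$,
whose gradients exist but are not assumed continuous. Proposition
\ref{p:key} also covers this case, given the fact that
$F_T:\mathcal O^{s+1}\to\X^s$ is $C^1$ (\cite{EbMa1970}). Use the
proposition with $s+1$ in place of $s$, so that $0\le r\le s$. Put
$v'=v+\epsilon w$ in \eqref{e:duality}, divide by $\epsilon$ and let
$\epsilon\to0$. This gives $\ip{DF_T(v)w}{c}=\ip{w}{\Lambda(v,v)c}$. The
chain rule now yields \eqref{e:gradient}, and \eqref{e:invariance} yields
\eqref{e:main} on $\mathcal O^{s+1}$.

\paragraph{Remark (the Jacobi identity).}
The bracket is evidently bilinear, skew, and a derivation in each factor.
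For completeness we recall the usual proof of the Jacobi identity (compare
\cite{VaMa2005} and \cite{Kolev2007}). Let $f,g,h\in\mathcal K^{1,s}$ and
$v\in\X^{s+1}$, and put $Y_f=J(v)\delta f(v)\in\X^s$. By \eqref{e:parts},
$\ip{J(w)a}{b}=-\ip{w}{[a,b]}$ for $w,a,b\in\X^s$. Hence
\[
 D\pb{g}{h}(v)\,w=-\ip{w}{[\delta g,\delta h]}-D^2g(w,Y_h)+D^2h(w,Y_g).
\]
Second derivatives are symmetric, so $D^2g(w,Y)=\ip{w}{D\delta g(v)Y}$,
and $\pb{g}{h}$ has a gradient in $\X^{s-1}$ at $v$. Setting $w=Y_f$ gives
$\pb{f}{\pb{g}{h}}(v)$. In the cyclic sum the second derivatives cancel.
What remains is the cyclic sum of $-\ip{J(v)a}{[b,c]}$, where $a,b,c$ are
the three gradients. This trilinear form is continuous on $\X^s$. For
smooth fields it is the cyclic sum of $\ip{v}{[a,[b,c]]}$, which is zero.
By density it vanishes identically.

\section{Conclusions}\label{s:conclusions}

Once the Euler equations are known to be well posed, the Poisson property
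of their flow follows from the transport of vorticity and the skewness of
$J$. The only further analysis is a Picard iteration for a linear
equation. The failure of $F_T$ to be smooth on $\X^s$ does no harm,
because \eqref{e:duality} is exact and its coefficient $\Lambda(v,v')c$ is
continuous. For the same reason, the bracket identity holds with no extra
regularity of the data.

The reduction method gives additional information, namely a bracket on the
tangent bundle of a weak Riemannian manifold and its relation to the
Lie-Poisson bracket. Those results of \cite{VaMa2005} are of independent
interest. They are neither used nor reproved here.

Proposition \ref{p:key} has a formal analogue for any right invariant
metric on a diffeomorphism group. The property of the ideal fluid that
makes it rigorous is the boundedness of $J(v)$ on a space on which the
group acts continuously. It would be of interest to see whether the same
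argument shortens the treatment of the averaged Euler equations in
\cite{GBRa2005}, where the boundary conditions require more care.

\begin{thebibliography}{99}

\bibitem[Arnold(1966)]{Arnold1966}
Arnold, V.~I. [1966], Sur la g\'eom\'etrie diff\'erentielle des groupes de
Lie de dimension infinie et ses applications \`a l'hydrodynamique des
fluides parfaits, {\em Ann. Inst. Fourier} \textbf{16}, 319--361.

\bibitem[Benn(2016)]{Benn2016}
Benn, J. [2016], The coadjoint operator, conjugate points, and the
stability of ideal fluids, {\em Arnold Math. J.} \textbf{2}, 249--266.

\bibitem[Bourguignon and Brezis(1974)]{BoBr1974}
Bourguignon, J.~P. and H.~Brezis [1974], Remarks on the Euler equation,
{\em J. Funct. Anal.} \textbf{15}, 341--363.

\bibitem[Ebin(1970)]{Ebin1970}
Ebin, D.~G. [1970], The manifold of Riemannian metrics, {\em Proc. Sympos.
Pure Math.} \textbf{15}, 11--40.

\bibitem[Ebin and Marsden(1970)]{EbMa1970}
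Ebin, D.~G. and J.~E. Marsden [1970], Groups of diffeomorphisms and the
motion of an incompressible fluid, {\em Ann. of Math.} \textbf{92},
102--163.

\bibitem[Ebin et~al.(2006)]{EbMiPr2006}
Ebin, D.~G., G.~Misio{\l}ek, and S.~C. Preston [2006], Singularities of
the exponential map on the volume-preserving diffeomorphism group,
{\em Geom. Funct. Anal.} \textbf{16}, 850--868.

\bibitem[Gay-Balmaz and Ratiu(2005)]{GBRa2005}
Gay-Balmaz, F. and T.~S. Ratiu [2005], The Lie-Poisson structure of the
LAE-$\alpha$ equation, {\em Dyn. Partial Differ. Equ.} \textbf{2}, 25--57;
arXiv:math/0504381.

\bibitem[Gay-Balmaz and Ratiu(2007)]{GBRa2007}
Gay-Balmaz, F. and T.~S. Ratiu [2007], Group actions on chains of Banach
manifolds and applications to fluid dynamics, {\em Ann. Global Anal.
Geom.} \textbf{31}, 287--328; arXiv:math/0603332.

\bibitem[Hartman(1964)]{Hartman1964}
Hartman, P. [1964], {\em Ordinary Differential Equations}, Wiley, New
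York.

\bibitem[Hirota and Fukumoto(2008)]{HiFu2008}
Hirota, M. and Y.~Fukumoto [2008], Energy of hydrodynamic and
magnetohydrodynamic waves with point and continuous spectra, {\em J. Math.
Phys.} \textbf{49}, 083101.

\bibitem[Kolev(2007)]{Kolev2007}
Kolev, B. [2007], Poisson brackets in hydrodynamics, {\em Discrete Contin.
Dyn. Syst.} \textbf{19}, 555--574; arXiv:0711.1412.

\bibitem[Marsden and Weinstein(1983)]{MaWe1983}
Marsden, J.~E. and A.~Weinstein [1983], Coadjoint orbits, vortices, and
Clebsch variables for incompressible fluids, {\em Physica D} \textbf{7},
305--323.

\bibitem[Misio{\l}ek and Preston(2010)]{MiPr2010}
Misio{\l}ek, G. and S.~C. Preston [2010], Fredholm properties of
Riemannian exponential maps on diffeomorphism groups, {\em Invent. Math.}
\textbf{179}, 191--227.

\bibitem[Vasylkevych and Marsden(2005)]{VaMa2005}
Vasylkevych, S. and J.~E. Marsden [2005], The Lie-Poisson structure of the
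Euler equations of an ideal fluid, {\em Dyn. Partial Differ. Equ.}
\textbf{2}, 281--300; arXiv:0711.4875.

\end{thebibliography}
\end{document}
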